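\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\process}[1]{\{#1_t\}_{t\geq0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Chung--Fuchs type recurrence condition for Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sandri\'c's Chung--Fuchs
type condition for the recurrence of a Feller process, under its
original hypotheses. The known proof depends on Tweedie's theory of
$T$-models. We replace that theory by one application of Baire's
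theorem to a compact set with bounded potential, and we reduce the
Fourier estimate to a single inequality at a fixed time. A later
version of the condition, with a weaker positivity hypothesis,
follows in the same way.
\end{abstract}

\section{Introduction}\label{s1}

This paper concerns a test for the recurrence of a Feller process in
terms of its symbol. Let $\process{F}$ be a Markov process on
$\R^d$, $d\geq1$, with transition operators
$P_tf(x):=\E^x[f(F_t)]$. It is a \emph{Feller process} if
$\process{P}$ is a strongly continuous semigroup on the continuous
functions vanishing at infinity. As usual, we take it to be
c\`adl\`ag and strong Markov with respect to the augmented
filtration. Our first assumption concerns its generator
$(\mathcal{A},\mathcal{D}_{\mathcal{A}})$:
\begin{description}
\item[(C1)] $C_c^\infty(\R^d)\subseteq\mathcal{D}_{\mathcal{A}}$.
\end{description}
Write $\hat f(\xi):=(2\pi)^{-d}\int_{\R^d}e^{-i\langle\xi,x\rangle}f(x)\,dx$.
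The \emph{symbol} $q(x,\xi)$ of the process is defined by Courr\`ege's
representation \cite{courrege},
\begin{equation}\label{eq:symbol}
\mathcal{A}f(x)=-\int_{\R^d}q(x,\xi)e^{i\langle\xi,x\rangle}\hat f(\xi)\,d\xi,
\qquad f\in C_c^\infty(\R^d).
\end{equation}
Here $q$ is measurable, and each $q(x,\cdot)$ is continuous and
negative definite. Put
$$Q(\xi):=\sup_{x\in\R^d}|q(x,\xi)|.$$
This function is lower semicontinuous, hence Borel. The assumptions
on the symbol are:
\begin{description}
\item[(C2)] there is $c\geq0$ with $Q(\xi)\leq c(1+|\xi|^2)$ on $\R^d$;
\item[(C3)] $q(\cdot,0)\equiv0$.
\end{description}

Fourier tests for recurrence go back to the work of Chung and Fuchs
on random walks \cite{chung-fuchs}; for L\'evy processes see
\cite[Section 37]{sato}. For symbols that depend on $x$, Schilling
and Wang \cite{schilling-wang} studied transience, and Sandri\'c
\cite{sandric} obtained the recurrence test that we reprove here. He
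later adapted his argument to weak transience
\cite{sandric-transience} and applied the test in the plane
\cite{sandric-plane}.

Recurrence is understood as in \cite{sandric,tweedie}. For a Borel
function $f\geq0$, call $Uf:=\int_0^\infty P_tf\,dt$ the
\emph{potential} of $f$.

\begin{definition}
Let $\psi$ be a nonzero $\sigma$-finite Borel measure on $\R^d$. We
say that $\process{F}$ is
\begin{enumerate}
\item[(i)] \emph{$\psi$-irreducible} if $U1_B>0$ everywhere for each
Borel set $B$ with $\psi(B)>0$;
\item[(ii)] \emph{recurrent} if, moreover, $U1_B=\infty$ everywhere
for each such $B$.
\end{enumerate}
\end{definition}

In \cite{sandric}, $\psi$ is the maximal irreducibility measure. We
fix the same $\psi$, although we never use its maximality, and assume:
\begin{description}
\item[(C4)] $\process{F}$ is $\psi$-irreducible, and $\psi$ charges
every nonempty open set.
\end{description}
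Following \cite{sandric}, we call a Feller process \emph{nice} when
(\textbf{C1})--(\textbf{C4}) hold. We write
$\Phi_t(\xi):=\E^0[e^{i\langle\xi,F_t\rangle}]$ and use the
convention $1/0=\infty$.

\begin{theorem}[{Sandri\'c \cite[Theorem 1.2]{sandric}}]\label{tm}
Suppose that a nice Feller process $\process{F}$ satisfies
\begin{equation}\label{eq:pos}
\re\Phi_t(\xi)\geq0,\qquad t\geq0,\ \xi\in\R^d,
\end{equation}
and that, for some $r>0$,
\begin{equation}\label{eq:cf}
\int_{\{|\xi|<r\}}\frac{d\xi}{Q(\xi)}=\infty.
\end{equation}
Then $\process{F}$ is recurrent.
\end{theorem}

There are two things to prove. First, the process started at the
origin spends infinite expected time near the origin. Second, this
extends to every starting point and every set of positive
$\psi$-measure. The second step is the harder one, since such a set
may be nowhere dense and $P_t$ need not have any smoothing property.

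The only earlier proof we know is that of \cite{sandric}, where the
second step is done by citation. The semigroup is first shown to
preserve bounded continuous functions, using
\cite{schilling-conserv,schilling-wang}. Then
\cite[Theorem 7.1]{tweedie} shows that the process is a $T$-model,
which means that a time average of $\process{P}$ dominates an
everywhere nontrivial kernel $T$ with $T(\cdot,B)$ lower
semicontinuous for all Borel $B$. Finally,
\cite[Theorem 4.1]{tweedie} turns topological recurrence of a
$T$-model into recurrence. This route rests on the structure theory
of irreducible processes, in particular on the existence of petite
sets.

Our main simplification is Proposition \ref{prop}, which does the
second step directly from the definitions. Its statement is a known
consequence of the theory just described, and its two tools are
classical. Cutting a set down until its potential is bounded is a
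standard device of potential theory (see \cite{getoor}). Baire's
theorem is used by Meyn and Tweedie
\cite[Section 6.2]{meyn-tweedie} to show that compact sets are petite
for suitable Feller chains. The saving comes from running the
category argument on a compact set with bounded potential instead of
a petite set. Only the probability of visiting that one set must then
be bounded below. No minorizing measure or kernel is needed, and
neither is the recurrence--transience dichotomy.

For the first step we keep the idea of \cite{chung-fuchs,sandric},
which is to use a test function with nonnegative Fourier transform.
The estimate $\re\Phi_t\geq1-2tQ$ already occurs in the proof of
\cite[Lemma 2.2]{sandric}, where it is derived from an identity
quoted from \cite{schilling-growth,schilling-wang}. There it is
converted into an exponential bound on a $\xi$-dependent time
interval. This is followed by a Laplace transform, a splitting of the
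time axis, Fatou's lemma and a limit in the width of the test
function. We omit all these steps. We prove a linear estimate
directly from \eqref{eq:symbol}; with \eqref{eq:pos} it gives
$\re\Phi_t\geq(1-tQ)^+$ for all $t$, and the triangle under this
graph has area $1/(2Q)$.

Section \ref{s2} contains the whole proof. Beyond basic measure
theory and the facts about Feller processes recalled above, it uses
only Baire's theorem and Fourier inversion. The section ends with the
version of Theorem \ref{tm} stated in \cite{sandric-plane}.

\section{Recurrence of nice Feller processes}\label{s2}

We begin with the step from compact sets to sets of positive measure.
Let $Rf:=\int_0^\infty e^{-t}P_tf\,dt$. The semigroup law and
Tonelli's theorem give, for Borel $f\geq0$,
\begin{equation}\label{eq:RU}
RUf=URf=\int_0^\infty(1-e^{-t})P_tf\,dt\leq Uf.
\end{equation}
Irreducibility says that $R1_B>0$ everywhere when $\psi(B)>0$. By the
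Feller property, $Rf$ is continuous for $f\in C_c(\R^d)$. Taking
monotone limits, we see that $R1_C$ is upper semicontinuous for
compact $C$, and $R1_O$ is lower semicontinuous for open $O$.

\begin{proposition}\label{prop}
If a nice Feller process is not recurrent, then $Ug$ is bounded for
every nonnegative $g\in C_c(\R^d)$.
\end{proposition}

\begin{proof}
Choose $B$ and $x$ with $\psi(B)>0$ and $U1_B(x)<\infty$. By
\eqref{eq:RU}, $RU1_B(x)<\infty$, so irreducibility forces
$U1_B<\infty$ $\psi$-almost everywhere. Hence, by inner regularity,
there are $n\in\N$ and a compact set $C\subseteq B\cap\{U1_B\leq n\}$
with $\psi(C)>0$. Let $\tau:=\inf\{t\geq0:F_t\in C\}$. Right
continuity gives $F_\tau\in C$ on $\{\tau<\infty\}$, so the strong
Markov property yields
$$U1_C(y)=\E^y\left[U1_C(F_\tau);\,\tau<\infty\right]\leq n,
\qquad y\in\R^d.$$

The closed sets $\{R1_C\geq1/k\}$, $k\in\N$, cover $\R^d$. By Baire's
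theorem one of them contains an open ball $O$, so $1_O\leq kR1_C$ for
some $k$. By (\textbf{C4}), the lower semicontinuous function $R1_O$
is strictly positive, and therefore bounded away from zero on the
support of $g$. Thus $g\leq mR1_O\leq mkR^21_C$ for some $m\in\N$.
Applying \eqref{eq:RU} twice, we obtain
$$Ug\leq mk\,UR^21_C\leq mk\,U1_C\leq mkn.$$
\end{proof}

The symbol enters only through the next lemma.

\begin{lemma}\label{lem}
For a nice Feller process, $|\Phi_t(\xi)-1|\leq tQ(\xi)$ for all
$t\geq0$ and $\xi\in\R^d$.
\end{lemma}

\begin{proof}
Fix $\xi$, take $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$, and put
$f_n(x):=e^{i\langle\xi,x\rangle}\chi(x/n)$. By (\textbf{C1}),
$$P_tf_n(0)-1=\int_0^tP_s\mathcal{A}f_n(0)\,ds,$$
and a change of variables in \eqref{eq:symbol} gives
$$\mathcal{A}f_n(x)=-\int_{\R^d}q(x,\xi+\eta/n)\,
e^{i\langle\xi+\eta/n,x\rangle}\hat\chi(\eta)\,d\eta.$$
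By (\textbf{C2}), the last integrand is dominated, uniformly in $x$
and $n$, by the integrable function
$c(1+(|\xi|+|\eta|)^2)|\hat\chi(\eta)|$. Since $\int\hat\chi=1$, it
follows that
$\mathcal{A}f_n(x)\to-q(x,\xi)e^{i\langle\xi,x\rangle}$ pointwise and
boundedly. Likewise $f_n(x)\to e^{i\langle\xi,x\rangle}$. Dominated
convergence now gives
$$\Phi_t(\xi)-1=-\int_0^t\E^0\left[q(F_s,\xi)e^{i\langle\xi,F_s\rangle}\right]ds,$$
and the right side has modulus at most $tQ(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm}]
Let $h$ be a smooth, even probability density supported in
$\{|x|\leq1/r\}$, and let $g:=h*h$. Then $g\geq0$ and
$g\in C_c^\infty(\R^d)$. Since $\cos u\geq1/2$ for $|u|\leq1$,
$$\hat g(\xi)=(2\pi)^{-d}\left(\int_{\R^d}\cos\langle\xi,x\rangle\,h(x)\,dx\right)^2
\geq\kappa\,1_{\{|\xi|<r\}},\qquad\kappa:=\tfrac14(2\pi)^{-d}.$$
Lemma \ref{lem} and \eqref{eq:pos} give $\re\Phi_t\geq(1-tQ)^+$. So,
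by Fourier inversion,
\begin{equation}\label{eq:main}
P_tg(0)=\int_{\R^d}\hat g(\xi)\re\Phi_t(\xi)\,d\xi
\geq\kappa\int_{\{|\xi|<r\}}\bigl(1-tQ(\xi)\bigr)^+d\xi.
\end{equation}
Integrating over $t\geq0$ and using Tonelli's theorem, we get
$$Ug(0)\geq\frac{\kappa}{2}\int_{\{|\xi|<r\}}\frac{d\xi}{Q(\xi)}=\infty.$$
By Proposition \ref{prop}, the process is recurrent.
\end{proof}

Hypothesis \eqref{eq:pos} cannot simply be dropped. Brownian motion
on $\R$ with unit drift is not recurrent, although its symbol
$\xi^2/2-i\xi$ satisfies \eqref{eq:cf}. It can, however, be weakened
as in \cite[Section 1]{sandric-plane} (see also
\cite{sandric-transience}), and our argument covers that version too.
For $a>0$ put
$$t_0(\xi):=\frac{\ln2}{4Q(\xi)},\qquad
w_a(\xi):=\prod_{j=1}^d\frac{\sin^2(a\xi_j/2)}{\xi_j^2}.$$

\begin{corollary}
Suppose that a nice Feller process satisfies \eqref{eq:cf} and that,
for some $0<a<2\pi/r$,
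\begin{equation}\label{eq:weak}
\liminf_{\alpha\downarrow0}\int_{\R^d}w_a(\xi)\int_{t_0(\xi)}^\infty
e^{-\alpha t}\re\Phi_t(\xi)\,dt\,d\xi>-\infty.
\end{equation}
Then the process is recurrent.
\end{corollary}

\begin{proof}
The function $g(x):=(\pi/2)^d\prod_{j=1}^d(a-|x_j|)^+$ is nonnegative,
belongs to $C_c(\R^d)$, and has the integrable Fourier transform
$w_a$. The equality in \eqref{eq:main} therefore holds for this $g$,
and Fubini's theorem gives
$$Ug(0)\geq\int_0^\infty e^{-\alpha t}P_tg(0)\,dt
=\int_{\R^d}w_a(\xi)\int_0^\infty e^{-\alpha t}\re\Phi_t(\xi)\,dt\,d\xi,
\qquad\alpha>0.$$
Let $\alpha\downarrow0$. The contribution of $t\geq t_0(\xi)$ stays
bounded below by \eqref{eq:weak}. For $t<t_0(\xi)$, Lemma \ref{lem}
gives $\re\Phi_t(\xi)\geq1/2$, so the remaining contribution increases
to at least $\frac12\int w_a(\xi)t_0(\xi)\,d\xi$. This integral is
infinite by \eqref{eq:cf}, because $w_a$ is bounded away from zero on
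$\{|\xi|<r\}$. Hence $Ug(0)=\infty$, and Proposition \ref{prop}
applies.
\end{proof}

\end{document}
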